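\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\providecommand{\keywords}[1]{\noindent\textbf{\textit{Keywords: }}#1}

\title{A Short Proof of the Stochastic Gronwall Lemma and of Well-Posedness for Path-Dependent SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the stochastic Gronwall lemma of Mehri and Scheutzow, in full generality and with the optimal constants of Geiss. The tangent to $y\mapsto y^p$ at a suitable running maximum satisfies a linear differential inequality that contains no supremum, so It\^o's formula and an integrating factor suffice. No form of Lenglart's inequality is needed. We then deduce existence, uniqueness and convergence of the Euler scheme for path-dependent equations with locally monotone, coercive coefficients and c\`adl\`ag martingale noise.
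\end{abstract}

\keywords{stochastic Gronwall lemma, Az\'ema--Yor martingale, pathwise inequality, path-dependent stochastic differential equations, monotone coefficients}

\section{Introduction}

Let $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ satisfy the usual conditions and let $\tau>0$. We are interested in the $\R^d$-valued equation
\begin{equation}\label{sde}
\begin{dcases}
\de X(t)=f(t,\omega,X)\,\de t+\int_U g(t,\omega,X,\xi)\,\tilde M(\de t,\de\xi),\\
X(t)=z(t),\quad t\in[-\tau,0],
\end{dcases}
\end{equation}
where $\tilde M$ is an orthogonal martingale measure and the coefficients may depend on the whole past of $X$. Mehri and Scheutzow \cite[Theorem 3.2]{MS} proved that \eqref{sde} is well posed if $f$ and $g$ jointly satisfy local monotonicity and coercivity conditions with the supremum norm on the right-hand side. These conditions are recalled in Section \ref{sec:sde}. Together with It\^o's formula they lead to inequalities of the form
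\begin{equation}\label{intro}
0\le Z(t)\le\int_0^t Z^*(s^-)\,\de A(s)+M(t)+H(t),
\end{equation}
where $Z^*(s):=\sup_{r\in[0,s]}Z(r)$, the processes $A$ and $H$ are non-decreasing, and $M$ is a local martingale about which nothing else is known. The main tool of \cite{MS} is a stochastic Gronwall lemma \cite[Theorem 2.2]{MS}, which bounds $\E[Z^*(T)^p]$ for $p\in(0,1)$ in terms of $A$ and $H$ alone.

The first estimate of this kind, for continuous processes, is due to von Renesse and Scheutzow \cite{RS}. The easier variant with $Z$ in place of $Z^*$ under the integral is treated in \cite{Sch,XZ}. The proof in \cite{MS} begins with a conditional version of Lenglart's inequality \cite{Len}, obtained by announcing a predictable stopping time and integrating a tail estimate. It continues with Young's inequality and the ordinary Gronwall lemma. Geiss \cite{G1,G2} found the optimal constants, allowed predictable $A$, and treated nonlinear versions of \eqref{intro}. Her proofs rest on an extension of Lenglart's estimate and, in \cite{G1}, on a description of Lenglart domination by the Snell envelope.

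In this paper we argue directly on the paths. Suppose for a moment that everything is continuous and that $H$ is a positive constant. Write $Y$ for the right-hand side of \eqref{intro} and put
\[
V:=(1-p)(Y^*)^p+p(Y^*)^{p-1}Y\ \ge\ (1-p)(Z^*)^p .
\]
Since $Y^*$ increases only when $Y=Y^*$,
\[
\de V=p(Y^*)^{p-1}\,\de Y\le\tfrac{p}{1-p}\,V\,\de A+p(Y^*)^{p-1}\,\de M .
\]
The drift no longer involves a supremum, and an integrating factor gives the optimal bound. For general $H$ we replace $Y^*$ by a running maximum that is also pushed upwards at $1/p$ times the rate of $H$. Jumps then create just one more term, an integral against $[H,M]$. It is a local martingale if $H$ is predictable, and it has the right sign if $M$ has no negative jumps. So one computation covers all cases, without tail estimates, announcing sequences or Snell envelopes.

The process $V$ above is of Az\'ema--Yor type \cite{AY}. Such processes were used to prove Doob's inequalities in \cite{OY}, and pathwise versions appear in \cite{ABPST,OST}, the latter including exponents $p<1$. This is an instance of Burkholder's method of special functions, see \cite{Os}. The estimates in Section \ref{sec:gron}, including their constants, are those of \cite{MS,G1}. What we believe to be new is the pathwise inequality of Lemma \ref{lem:path}, with its modified maximum and its bracket term, and the resulting proof. In Section \ref{sec:sde} we prove the well-posedness theorem. There the method is Krylov's \cite{Kr}, as in \cite{MS}, and our contribution is only to shorten it: a single estimate yields the a priori bound, the Cauchy property and uniqueness.

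\section{The Stochastic Gronwall Lemma}\label{sec:gron}

Fix $p\in(0,1)$ and put
\[
\gamma:=\frac{p}{1-p},\qquad c_p:=\frac{p^{-p}}{1-p}.
\]
For a c\`adl\`ag process $Z$ we write $Z_-$ for its left limits and $\Delta Z:=Z-Z_-$. If $Z$ has finite variation, $Z^c$ is its continuous part. Integrals $\int_0^t$ are over $(0,t]$, and $\de Z\le\de Z'$ means that $Z'-Z$ is non-decreasing.

Besides It\^o's formula and the fact that integrals of bounded predictable processes against local martingales are local martingales, we use the following textbook rules \cite[Proposition I.4.49]{JS}. Let $B$ be adapted, c\`adl\`ag and of finite variation, and let $Z$ be a semimartingale. Then $[B,Z]=\sum_{s\le\cdot}\Delta B(s)\Delta Z(s)$. If $B$ is predictable, then
\begin{equation}\label{rules}
\de(BZ)=B\,\de Z+Z_-\,\de B,\quad\text{and $[B,Z]$ is a local martingale whenever $Z$ is one.}
\end{equation}

For $y\ge0$ and $s>0$ let
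\[
u(y,s):=(1-p)s^p+ps^{p-1}y .
\]
This is the tangent to the concave function $y\mapsto y^p$ at $s$, so $u(y,s)\ge y^p=u(y,y)$ for $y>0$.

\begin{lem}\label{lem:path}
Let $H$ be adapted, c\`adl\`ag and non-decreasing with $H(0)\ge\varepsilon$ for a constant $\varepsilon>0$. Let $N$ be a semimartingale with $N(0)=0$ such that $Y:=H+N\ge0$. Define
\[
G:=H(0)+\frac{H-H(0)}{p},\qquad J(t):=\sup_{r\in[0,t]}\big(Y(r)-G(r)\big),\qquad S:=G+J,\qquad V:=u(Y,S).
\]
Then $S\ge Y^*\vee G$, $V\ge(1-p)S^p$, $V(0)=G(0)^p$, and
\begin{equation}\label{path}
\de V\le\de(G^p)+pS_-^{p-1}\,\de N-\theta\,\de[H,N],
\end{equation}
where $\theta$ is a bounded non-negative process which is predictable if $H$ is.
\end{lem}

\begin{proof}
We have $J(0)=0$, and $S$ is non-decreasing with $S\ge Y$. This gives the first three claims. Put
\[
\hat S:=S_-+\Delta G=G+J_-,\qquad \theta:=p\,\frac{S_-^{p-1}-\hat S^{p-1}}{\Delta H}\quad(\theta:=0\text{ where }\Delta H=0).
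\]
Then $0\le\theta\le\varepsilon^{p-2}$ by the mean value theorem, and $\theta$ is a Borel function of $S_-$ and $\Delta H$.

Since $u$ is affine in $y$ and $S$ has finite variation, It\^o's formula for $u(Y,S)$ has no continuous second-order term. It shows that $V-\int pS_-^{p-1}\,\de N$ has finite variation, so we may check \eqref{path} separately for continuous parts and for jumps.

As $\de H=p\,\de G$, the continuous part of $V-\int pS_-^{p-1}\,\de N$ is given by
\[
p^2S^{p-1}\,\de G^c+p(1-p)S^{p-2}(S-Y)\,(\de G^c+\de J^c).
\]
The running maximum $J$ is locally constant around every continuity point of $Y-G$ at which $Y-G<J$. Hence $(S-Y)\,\de J^c=0$. Since $S-Y\le S$ and $S\ge G$, the last display is at most $pS^{p-1}\de G^c\le pG^{p-1}\de G^c=\de(G^p)^c$, as required.

For the jumps, note that $S=\hat S\vee Y$, so $V\le u(Y,\hat S)$ by the tangent property. Insert $Y=Y_-+p\Delta G+\Delta N$ and use $\hat S^{p-1}Y_-\le S_-^{p-1}Y_-$ to get
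\[
\Delta V\le(1-p)\big(\hat S^p-S_-^p\big)+p^2\hat S^{p-1}\Delta G+p\hat S^{p-1}\Delta N .
\]
By concavity and $S_-\ge G_-$ we have $p\hat S^{p-1}\Delta G\le\hat S^p-S_-^p\le\Delta(G^p)$. Therefore
\[
\Delta V\le\Delta(G^p)+p\hat S^{p-1}\Delta N=\Delta(G^p)+pS_-^{p-1}\Delta N-\theta\,\Delta H\,\Delta N .\qedhere
\]
\end{proof}

\begin{thm}[Stochastic Gronwall lemma]\label{thm:gron}
Let $X$ be non-negative, adapted and right-continuous. Let $A$ and $H$ be non-decreasing and c\`adl\`ag, with $A$ predictable, $H$ adapted, $A(0)=0$ and $H(0)\ge0$. Let $M$ be a c\`adl\`ag local martingale with $M(0)=0$. Suppose that, almost surely,
\begin{equation}\label{ass}
X(t)\le\int_0^tX^*(s^-)\,\de A(s)+M(t)+H(t)\qquad\text{for all }t\ge0 .
\end{equation}
Fix $T>0$ and write $\Phi:=\E\big[e^{-\gamma A(T)}X^*(T)^p\,\big|\,\F_0\big]$.
\begin{enumerate}[label=(\alph*)]
\item If $H$ is predictable and $\E[H(T)^p]<\infty$, then $\Phi\le c_p\,\E[H(T)^p\,|\,\F_0]$.
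\item The same bound holds if $M$ has no negative jumps and $\E[H(T)^p]<\infty$.
\item If $\E[H(T)]<\infty$, then $\Phi\le\frac1{1-p}\big(\E[H(T)\,|\,\F_0]\big)^p$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Parts (a) and (b).} With $G$ as in Lemma \ref{lem:path} we show that
\begin{equation}\label{fine}
(1-p)\,\Phi\le\E[G(T)^p\,|\,\F_0],
\end{equation}
which suffices because $G\le H/p$. We may assume that $H(0)\ge\varepsilon>0$: add $\varepsilon$ to $H$ and let $\varepsilon\downarrow0$ at the end. We may also assume that the integral $I(t)$ in \eqref{ass} is finite: stop all processes when $X$ first exceeds $k$ and let $k\uparrow\infty$ by monotone convergence.

Apply Lemma \ref{lem:path} with $N=I+M$. Since $X^*\le S$, we have $pS_-^{p-1}\de I\le pS_-^p\,\de A\le\gamma V_-\,\de A$. Moreover $[H,I]$ is non-decreasing. Hence
\[
\de V\le\gamma V_-\,\de A+\de(G^p)+pS_-^{p-1}\,\de M-\theta\,\de[H,M].
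\]
In case (a) the last term defines a local martingale by \eqref{rules}. In case (b) it can be dropped, since $[H,M]$ is non-decreasing. In both cases
\[
\de V\le\gamma V_-\,\de A+\de(G^p)+\de M'
\]
for a local martingale $M'$. The predictable process $\Gamma:=e^{-\gamma A}\le1$ satisfies $\de\Gamma\le-\gamma\Gamma\,\de A$, because $\Delta\Gamma=\Gamma(1-e^{\gamma\Delta A})\le-\gamma\Gamma\Delta A$. So \eqref{rules} and $V(0)=G(0)^p$ give
\[
(1-p)\,\Gamma(t)X^*(t)^p\le\Gamma(t)V(t)\le G(t)^p+\int_0^t\Gamma\,\de M' .
\]
Localize the last integral, take conditional expectations and apply Fatou's lemma to obtain \eqref{fine}.

\medskip\noindent\textbf{Part (c).} We use the reduction from \cite{MS}. Stop all processes at $T$ and let $\bar H$ be a c\`adl\`ag version of the martingale $\E[H(T)\,|\,\F_t]$. Then $\bar H\ge H$, so \eqref{ass} holds with $M+\bar H-\bar H(0)$ in place of $M$ and with the constant, hence predictable, process $\bar H(0)$ in place of $H$. Now $G\equiv\bar H(0)$, and \eqref{fine} is the claim.
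\end{proof}

\begin{remark}
For deterministic $A$ the factor $e^{\gamma A(T)}$ can be moved to the right-hand side. The corresponding bounds in \cite[Theorem 2.2]{MS} have the prefactor $c_p/p$ and the rate $c_p^{1/p}$ in (a) and (c), and the same with $c_p+1$ for $c_p$ in (b). They all follow from Theorem \ref{thm:gron}, since $\gamma\le\frac1{1-p}\le c_p\le\min\{c_p/p,\,c_p^{1/p}\}$. The constants $c_p$, $\frac1{1-p}$ and $\gamma$ cannot be improved \cite{GS,G1}.
\end{remark}

\begin{remark}
The proof of (b) only uses that $M$ has no negative jumps at the jump times of $H$. Some condition on the common jumps is necessary, by \cite[Counterexample 2.4]{MS}.
\end{remark}

\section{Well-posedness of the Path-dependent Equation}\label{sec:sde}

As in \cite{MS}, let $\tilde M$ be an orthogonal martingale measure on a Lusin space $(U,\mathcal U)$ with deterministic intensity $\nu_t(\de\xi)\,\de t$. Write $|b|_{\nu_t}^2:=\int_U|b(\xi)|^2\,\nu_t(\de\xi)$, and let $\mathcal P$ be the predictable $\sigma$-field. We need only the basic property of the stochastic integral \cite{EM,Wal}. If $b$ is $\R^d$-valued and $\mathcal P\otimes\mathcal U$-measurable, and $\int_0^t|b(s)|_{\nu_s}^2\de s<\infty$ almost surely for all $t$, then
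\[
(b\cdot\tilde M)(t):=\int_0^t\int_Ub(s,\xi)\,\tilde M(\de s,\de\xi)
\]
is a c\`adl\`ag locally square integrable martingale. Its predictable quadratic variation, summed over the coordinates, is $\int_0^t|b(s)|_{\nu_s}^2\de s$. Doob's inequality gives
\begin{equation}\label{doob}
\E\sup_{t\le T}|(b\cdot\tilde M)(t)|^2\le4\,\E\int_0^T|b(s)|_{\nu_s}^2\,\de s .
\end{equation}

We use Theorem \ref{thm:gron} only through the following consequence.

\begin{lem}\label{lem:est}
Let $Z(t)=Z(0)+\int_0^ta(s)\,\de s+(b\cdot\tilde M)(t)$ be adapted, and let $\sigma\le T$ be a stopping time. Suppose that
\[
2\langle Z(s^-),a(s)\rangle+|b(s)|_{\nu_s}^2\le\ell(s)\sup_{r\in[0,s]}|Z(r)|^2+h(s)\qquad\text{for }0<s<\sigma,
\]
where $\ell\ge0$ is deterministic and locally integrable and $h\ge0$ is progressive. Then
\[
\E\sup_{t\in[0,\sigma]}|Z(t)|\le2\exp\Big(\int_0^T\ell(s)\,\de s\Big)\Big(\E|Z(0)|^2+\E\int_0^\sigma h(s)\,\de s\Big)^{1/2}.
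\]
\end{lem}

\begin{proof}
Assume that the right-hand side is finite. By It\^o's formula,
\[
|Z(t)|^2-|Z(0)|^2-\int_0^t\big(2\langle Z(s^-),a(s)\rangle+|b(s)|_{\nu_s}^2\big)\,\de s
\]
is a local martingale. So $|Z(\cdot\wedge\sigma)|^2$ satisfies \eqref{ass} with $A(t)=\int_0^t\ell$ and $H(t)=|Z(0)|^2+\int_0^{t\wedge\sigma}h$. Apply Theorem \ref{thm:gron}(c) with $p=\frac12$, and then Jensen's inequality.
\end{proof}

We turn to equation \eqref{sde}. Let $D$ be the space of c\`adl\`ag paths $[-\tau,\infty)\to\R^d$, and put $\|x\|_t:=\sup_{s\in[-\tau,t]}|x(s)|$. The initial path $z$ is c\`adl\`ag and $\F_0$-measurable. For $x\in D$, the value $f(t,\omega,x)\in\R^d$ is determined by the restriction of $x$ to $[-\tau,t]$, and $g(t,\omega,x,\xi)\in\R^d$ by its restriction to $[-\tau,t)$. The coefficients are measurable in the sense needed to write down \eqref{sde}: along every adapted c\`adl\`ag process, $f$ is progressive and $g$ is $\mathcal P\otimes\mathcal U$-measurable. We suppress $\omega$ and $\xi$ from now on. A strong solution is an adapted c\`adl\`ag process satisfying the integrated form of \eqref{sde}. The following conditions are those of \cite[Hypothesis 3.1]{MS}.

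\begin{hyp}\label{hyp}
There are non-negative, locally integrable, deterministic functions $K$, $L_R$ and $\tilde K_R$, $R>0$, such that for all $t\ge0$, $\omega\in\Omega$ and $x,y\in D$:
\begin{enumerate}[label=(C\arabic*)]
\item if $\|x\|_t,\|y\|_t\le R$, then
\[
2\langle x(t^-)-y(t^-),f(t,x)-f(t,y)\rangle+|g(t,x)-g(t,y)|_{\nu_t}^2\le L_R(t)\|x-y\|_t^2;
\]
\item $2\langle x(t^-),f(t,x)\rangle+|g(t,x)|_{\nu_t}^2\le K(t)\big(1+\|x\|_t^2\big)$;
\item $f(t,\cdot)$ is continuous with respect to uniform convergence;
\item if $\|x\|_t\le R$, then $|f(t,x)|+|g(t,x)|_{\nu_t}^2\le\tilde K_R(t)$;
\item $\E\|z\|_0^2<\infty$.
\end{enumerate}
\end{hyp}

For $n\in\N$ put $\kappa_n(s):=k/n$ if $s\in(k/n,(k+1)/n]$, and $\kappa_n(0):=0$. The Euler approximation $X^n$ equals $z$ on $[-\tau,0]$ and satisfies, for $t\ge0$,
\begin{equation}\label{euler}
X^n(t)=z(0)+\int_0^tf(s,x^n_s)\,\de s+\int_0^t\int_Ug(s,x^n_s)\,\tilde M(\de s,\de\xi),\qquad x^n_s:=X^n(\cdot\wedge\kappa_n(s)).
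\end{equation}
This defines $X^n$ on one grid interval after another. The integrals exist by (C4).

\begin{thm}\label{thm:sde}
Assume Hypothesis \ref{hyp}. Then \eqref{sde} has exactly one strong solution $X$, and $\|X^n-X\|_T\to0$ in probability for every $T>0$.
\end{thm}

\begin{proof}
If a solution of \eqref{sde} is given, call it $X^\infty$. It satisfies \eqref{euler} with $\kappa_\infty(s):=s$, and in that case we allow the indices $n,m$ below to take the value $\infty$. Fix $T>0$ and put
\[
f_n(s):=f(s,x^n_s),\qquad g_n(s):=g(s,x^n_s),\qquad e_n(s):=\|X^n-x^n_s\|_s,
\]
\[
\sigma^n_R:=\inf\{t\ge0:\|X^n\|_t\ge R\}.
\]
For $s<\sigma^n_R$ we have $\|x^n_s\|_s\le\|X^n\|_s\le R$, so (C4) applies to $f_n(s)$ and $g_n(s)$. On $[\kappa_n(s),s]$ the path $X^n-x^n_s$ consists of the increments of the two integrals in \eqref{euler}, and before $\kappa_n(s)$ it vanishes. Applying \eqref{doob} to $\mathbf 1_{(\kappa_n(s),\,s\wedge\sigma^n_R]}\,g_n$, we get for $s\le T$
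\begin{equation}\label{err}
\E\big[\mathbf 1_{\{s<\sigma^n_R\}}e_n(s)\big]\le\varepsilon_n:=\delta_n+2\sqrt{\delta_n},\qquad\delta_n:=\sup_{t\le T}\int_{\kappa_n(t)}^t\tilde K_R(r)\,\de r .
\end{equation}
For fixed $R$ we have $\varepsilon_n\to0$ and $\varepsilon_\infty=0$. We prove three claims.
\begin{enumerate}[label=(\roman*)]
\item There is a constant $C$ such that, for every $R$, $\PP(\sigma^n_R\le T)\le C/R$ for all large $n\le\infty$.
\item $\|X^n-X^m\|_T\to0$ in probability as $n,m\to\infty$, the value $m=\infty$ included.
\item The sequence $(X^n)_{n\in\N}$ converges to a solution of \eqref{sde}.
\end{enumerate}
Claim (iii) gives existence. By (ii) with $m=\infty$, every solution is the limit of the Euler approximations, which gives convergence and uniqueness.

\paragraph*{Proof of (i):} For $s<\sigma^n_R$, condition (C2) at the path $x^n_s$ and (C4) yield
\[
2\langle X^n(s^-),f_n(s)\rangle+|g_n(s)|_{\nu_s}^2\le K(s)\sup_{r\in[0,s]}|X^n(r)|^2+K(s)\big(1+\|z\|_0^2\big)+2\tilde K_R(s)e_n(s).
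\]
By \eqref{err}, the expected integral of the last term over $[0,T\wedge\sigma^n_R]$ is at most $2\varepsilon_n\int_0^T\tilde K_R$, which is below $1$ for large $n$. For these $n$, Lemma \ref{lem:est} and (C5) give $\E\|X^n\|_{T\wedge\sigma^n_R}\le C$, where $C$ depends only on $\int_0^TK$ and $\E\|z\|_0^2$. On $\{\sigma^n_R\le T\}$ this norm is at least $R$ by right-continuity, and (i) follows.

\paragraph*{Proof of (ii):} Let $Z:=X^n-X^m$, $e:=e_n+e_m$ and $\sigma:=T\wedge\sigma^n_R\wedge\sigma^m_R$. For $s<\sigma$ the path $y:=x^n_s-x^m_s$ satisfies $\|Z-y\|_s\le e(s)$ and $\|Z\|_s,\|y\|_s\le2R$. Hence (C1) and (C4) give
\begin{align*}
2\langle Z(s^-),f_n(s)-f_m(s)\rangle+|g_n(s)-g_m(s)|_{\nu_s}^2&\le L_R(s)\|y\|_s^2+4\tilde K_R(s)e(s)\\
&\le L_R(s)\|Z\|_s^2+4\big(RL_R(s)+\tilde K_R(s)\big)e(s).
\end{align*}
Since $Z=0$ on $[-\tau,0]$, Lemma \ref{lem:est} and \eqref{err} show that $\E\|Z\|_\sigma\le C_R(\varepsilon_n+\varepsilon_m)^{1/2}$ with $C_R$ independent of $n$ and $m$. By (i), for $\eta>0$ and large $n,m$,
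\[
\PP(\|Z\|_T>\eta)\le\frac{2C}{R}+\frac{C_R}{\eta}(\varepsilon_n+\varepsilon_m)^{1/2}.
\]
Let $n,m\to\infty$ and then $R\to\infty$.

\paragraph*{Proof of (iii):} Since (ii) holds for every $T$, the $X^n$ converge locally uniformly in probability to an adapted c\`adl\`ag process $X$, which equals $z$ on $[-\tau,0]$. Pass to a subsequence along which $\|X^n-X\|_T\to0$ almost surely. Fix an $\omega$ for which this holds, and choose $R$ bounding $\|X\|_T$ and all $\|X^n\|_T$. At every continuity point $s\in(0,T]$ of $X$, hence for almost every $s$,
\[
\rho_n(s):=\|x^n_s-X\|_s\le\|X^n-X\|_T+\sup_{r\in[\kappa_n(s),s]}|X(r)-X(\kappa_n(s))|\longrightarrow0 .
\]
For such $s$, the paths $x^n_s$ tend uniformly to $X(\cdot\wedge s)$, so $f_n(s)\to f(s,X)$ by (C3). By (C1) and (C4),
\[
|g_n(s)-g(s,X)|_{\nu_s}^2\le L_R(s)\rho_n(s)^2+4\tilde K_R(s)\rho_n(s)\longrightarrow0 .
\]
Condition (C4) provides an integrable majorant, so almost surely
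\[
\int_0^T|f_n(s)-f(s,X)|\,\de s\to0\qquad\text{and}\qquad Q_n(T):=\int_0^T|g_n(s)-g(s,X)|_{\nu_s}^2\,\de s\to0 .
\]
Stopping when the continuous process $Q_n$ reaches $1$ and using \eqref{doob}, we find for $\eta>0$ that
\[
\PP\Big(\sup_{t\le T}\big|\big((g_n-g(\cdot,X))\cdot\tilde M\big)(t)\big|>\eta\Big)\le\PP\big(Q_n(T)\ge1\big)+\frac4{\eta^2}\,\E[Q_n(T)\wedge1]\longrightarrow0 .
\]
Thus each term of \eqref{euler} converges, uniformly on $[0,T]$ in probability, to the corresponding term of \eqref{sde}. As $T$ was arbitrary, $X$ is a solution.
\end{proof}

\end{document}
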